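\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newenvironment{pf}{\noindent\emph{Proof}: }{\hfill$\Box$\medskip}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sy}{\mathsf{s}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\ot}{\otimes}

\title{The Nakayama automorphism and Hochschild homology \\ of the almost Calabi-Yau algebras \\ associated to $SU(N)$ modular invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

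\begin{abstract}
A dominant weight of a simple Lie algebra and a module category at level $k$ give a finite dimensional algebra $A$. We decide when $A$ is Frobenius, and give one formula for its Nakayama automorphism in all cases. For the almost Calabi-Yau algebras of $SU(N)$, with arbitrary $N$, $k$ and module category, we find the minimal bimodule resolution. We express the Hochschild homology and cohomology, the cyclic homology and, for $k\geq2$, the exact period in terms of the modular invariant.
\end{abstract}

\section{Introduction}

The modular invariants of $SU(2)$ are labelled by the $ADE$ diagrams \cite{CIZ}, and those of $SU(3)$ are also known \cite{Ga}. A module category which realises one of them has a fusion graph $\G$, and determines a finite dimensional quotient $A$ of the path algebra of $\G$. For $SU(2)$ this is the preprojective algebra of a Dynkin diagram. For $SU(3)$ it is the almost Calabi-Yau algebra of Evans and Pugh \cite{EP1}. This paper treats the corresponding algebras for all $SU(N)$ together, with no use of a classification.

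The Nakayama automorphism $\beta$ of a Dynkin preprojective algebra was found in \cite{ES,BBK}. For $SU(3)$, Evans and Pugh \cite[Theorems 4.6, 5.1]{EP1} found $\beta$ and deduced a twisted periodic bimodule resolution. They worked graph by graph with explicit Ocneanu cells, and had to omit $\mathcal{E}_4^{(12)}$, whose cells were constructed later \cite{EM}. The Nakayama automorphism is also known for the higher preprojective algebras of type $A$ \cite{HI}. For $SU(2)$, Grant and Pugh \cite{GP} replaced the case analysis by one calculation with the braiding of the Temperley-Lieb category. They regard $A$ as the image of an algebra object whose Frobenius form takes values in an invertible object, and we follow that point of view. Module categories for larger $N$ are constructed and classified in many cases in \cite{CE,EG}.

The resolution in \cite{EP1} was intended as a route to Hochschild homology. This had been computed for $SU(2)$ by Etingof and Eu \cite{EE}, using an Euler characteristic. For $SU(3)$ their method was applied in \cite{EP2} to the graphs $\mathcal{A}^{(n)}$ with $n\leq7$, $\mathcal{D}^{(3n)}$, $\mathcal{A}^{(n)\ast}$, $\mathcal{D}^{(3n)\ast}$, $\mathcal{E}^{(8)}$ and $\mathcal{E}^{(8)\ast}$. Anundsen and Sand{\o}y \cite{AS} have extended the method. They report that Morigi treated the general graph $\mathcal{A}^{(n)}$ subject to two conjectures, and that they can remove these in the case of one parity.

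Section \ref{s:prelim} collects the facts we need about fusion categories, Hecke algebras and module categories. In Section \ref{s:hilb} we define $A=F(S)$, where $F$ is the functor of a module category and $S=\bigoplus_{p=0}^{\ell}S_p$ is the sum of the simple objects whose highest weights are multiples of a fixed weight $\omega$. This description comes from \cite{MOV,Co,EP1}.

In Section \ref{s:nak} the Lie algebra and $\omega$ are arbitrary. Theorem \ref{t:nak} says that $A$ is Frobenius exactly when $J=S_\ell$ is invertible, and that $\beta$ is then given by the braiding $c$:
\[ a\cdot u=\zeta^{-p}\,c_{J,S_p}\big(u\cdot\beta(a)\big),\qquad a\in A_p,\qquad \zeta=q^{(\omega,\ell\omega+2\rho)}. \]
Here $u$ is a generator of $F(J)$.

The remaining results concern $SU(N)$ at level $k$, with $\omega$ the weight of the vector representation and $h=k+N$. Theorem \ref{t:res} gives an exact sequence
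\[ 0\to{}_1A_{\beta^{-1}}[h]\to \mathsf{P}_N\to\cdots\to\mathsf{P}_0\to A\to0 \]
with projective bimodules $\mathsf{P}_i$. Let $Z$ be the modular invariant, and let $s_0$ be the least positive integer with $Z_{J^{s_0},J^{-s_0}}\neq0$. For $k\geq2$ the period of $A$ is exactly
\[ (N+1)s_0\quad(N\text{ odd}),\qquad 2(N+1)s_0\quad(N\text{ even}), \]
and it divides $N(N+1)$. The case $N=3$ includes $\mathcal{E}_4^{(12)}$, whose algebra is symmetric of period $4$.

In Section \ref{s:hh} we use the resolution to compute the Hochschild homology, Hochschild cohomology and cyclic homology of $A$ in every degree. Each graded dimension is an explicit sum of entries of $Z$ (Theorem \ref{t:hh}). Thus these invariants of a module category, or of a braided subfactor, depend only on its modular invariant. The proof replaces the Euler characteristic by a homotopy, which comes from a skein relation. We do not determine cup products, and we make no claim about resolutions for other Lie algebras or weights.

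\section{Preliminaries}\label{s:prelim}

We work over $\mathbb{C}$ and suppress associativity constraints.

\subsection{The fusion categories at level $k$}

Let $\mathfrak{g}$ be a simple Lie algebra with Weyl vector $\rho$ and dual Coxeter number $h^\vee$, the long roots having square length $2$. For an integer $k\geq1$ put $h=k+h^\vee$, $q^x=e^{\pi ix/h}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. Let $\C$ be the semisimple quotient of the category of tilting modules for the corresponding quantum group. It is a unitary modular category \cite{BK,We2}. Its simple objects are indexed by the set $P_+^k$ of dominant weights of level at most $k$. We write $\lambda$ both for a weight and for its object, and $\bar\lambda$ for the dual. The twist is $\theta_\lambda=q^{(\lambda,\lambda+2\rho)}$.

Let $\ptr_X$ be the partial trace over a leftmost factor $X$, and let $\chi_\lambda(X)$ be the character of $X$ at $q^{2(\lambda+\rho)}$. Then
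\begin{equation}\label{e:loops}
\ptr_X(c_{X,X})=\theta_X,\quad \ptr_X(c_{\lambda,X}c_{X,\lambda})=\chi_\lambda(X),\quad \ptr_X(c_{X,\lambda}^{-1}c_{\lambda,X}^{-1})=\chi_{\bar\lambda}(X).
\end{equation}

Fix $0\neq\omega\in P_+^k$, and let $\ell$ be the largest integer with $\ell\omega\in P^k_+$. Let $S_p$ be the object $p\omega$ for $0\leq p\leq\ell$, and $S_p=0$ for $p>\ell$. For $p+r\leq\ell$ there is a unique morphism $\psi_{p,r}:S_p\ot S_r\to S_{p+r}$ of tilting modules which sends the product of the chosen highest weight vectors to the chosen highest weight vector. It is split surjective. By uniqueness these morphisms make $S=\bigoplus_pS_p$ an associative algebra in $\C$, generated by $V=S_1$. Evaluating on highest weight vectors gives
\begin{equation}\label{e:comm}
\psi_{p,r}\,c_{S_r,S_p}=q^{pr(\omega,\omega)}\psi_{r,p}.
\end{equation}

\subsection{Hecke algebras and fusion rules for $SU(N)_k$}\label{s:hecke}

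By the \emph{$SU(N)$ case} we mean that $\mathfrak{g}=\mathfrak{sl}_N$, $N\geq2$, and $V$ is the vector representation. Then $\ell=k$, $h=k+N$, and $J=S_k$ is invertible of order $N$.

Let $g_j\in\End(V^{\ot n})$ be $q^{1/N}$ times the braiding of the factors $j$ and $j+1$. Then $(g_j-q)(g_j+q^{-1})=0$, so the Hecke algebra $H_n$ acts. For $n<h$ it is semisimple \cite{We1}. Let $\sy_{[a,b]}$ and $\an_{[a,b]}$ be the symmetrizer and antisymmetrizer on the factors $a,\dots,b$, on which the relevant $g_j$ act by $q$ and $-q^{-1}$ respectively. The image of $\sy_{[1,p]}$ on $V^{\ot p}$ is $S_p$, and the $\psi_{p,r}$ are given by the symmetrizers. The image of $\an_{[1,i]}$ on $V^{\ot i}$ is denoted $\Lambda^i$. It is simple for $0\leq i\leq N$, with $\Lambda^N\cong\mathbf{1}$. It vanishes for $N<i<h$, and we set it equal to zero for all $i>N$.

For $n=p+i<h$, decomposition into cosets gives
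\begin{align}
[p+1]\,\sy_{[1,p+1]}&=q^{-p}\,\sy_{[1,p]}\sum_{j=0}^pq^jg_p\cdots g_{p-j+1}
=q^{-p}\Big(\sum_{j=0}^pq^jg_j\cdots g_1\Big)\sy_{[2,p+1]},\label{e:sym}\\
[i+1]\,\an_{[p,n]}&=q^{i}\,\an_{[p+1,n]}\sum_{j=0}^i(-q)^{-j}g_p\cdots g_{p+j-1}\notag\\
&=q^{-i}\,\an_{[p,n-1]}\sum_{j=0}^i(-q)^{j}g_{n-1}^{-1}\cdots g_{n-j}^{-1},\label{e:anti}
\end{align}
for $i\geq1$ and $p\geq1$ respectively. Put $E_i=\sy_{[1,p]}\an_{[p+1,n]}$, an idempotent with image $S_p\ot\Lambda^i$.

\begin{Lem}\label{l:koszul}
For $0<n=p+i<h$ we have
\[ [i][p+1]\,E_iE_{i-1}E_i+[i+1][p]\,E_iE_{i+1}E_i=[n]E_i, \]
where a term with coefficient $[0]$ is omitted.
\end{Lem}

\begin{pf}
This is clear if $p=0$ or $i=0$. Otherwise the first expansions in (\ref{e:sym}), (\ref{e:anti}) give
\begin{align*}
[p+1]E_iE_{i-1}E_i&=E_i(q^{-p}+[p]g_p)E_i,\\
[i+1]E_iE_{i+1}E_i&=E_i(q^i-[i]g_p)E_i.
\end{align*}
Now use $[i]q^{-p}+[p]q^i=[n]$.
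\end{pf}

Let $\epsilon_1,\dots,\epsilon_N$ be the weights of $V$, and put
\[ B(\lambda)=\{q^{2(\lambda+\rho,\epsilon_j)}:1\leq j\leq N\}. \]
The map $B$ is a bijection from $P_+^k$ onto the sets of $N$ complex numbers which have product $1$ and a common $h$-th power. The elements of $B(\lambda)$, called \emph{beads}, occupy $N$ vertices of a regular $h$-gon. The other $k$ vertices are the \emph{holes} of $\lambda$. The number $\chi_\lambda(S_p)$ is the $p$-th complete symmetric function of the beads.

A \emph{step} multiplies a bead by $q^2$. The Pieri rules at level $k$ \cite{GW} take the following form.
\begin{itemize}
\item $S_p\ot\mu$ has one summand $\lambda$ for each way of moving the beads of $\mu$ by $p$ steps in total, no bead reaching the initial position of the next bead. The final set of beads is $q^{2p/N}B(\lambda)$.
\item $\Lambda^i\ot\mu$ has one summand $\lambda$ for each way of moving $i$ different beads by one step each, the final positions being distinct. The final set of beads is $q^{2i/N}B(\lambda)$.
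\end{itemize}
In particular, writing $J\mu$ for $J\ot\mu$, we have
\begin{equation}\label{e:JB}
B(J\mu)=e^{-2\pi i/N}B(\mu).
\end{equation}

\subsection{Module categories and modular invariants}

Here $\mathfrak{g}$ is arbitrary again. Let $\M$ be an indecomposable semisimple left $\C$-module category with simple objects $m_v$, finite in number. Put $m=\bigoplus_vm_v$ and $R=\End(m)=\bigoplus_v\mathbb{C}e_v$. Define
\[ F(X)=\Hom_\M(m,X\ot m),\qquad a\cdot b=(1_X\ot b)\circ a\in F(X\ot Y) \]
for $a\in F(X)$, $b\in F(Y)$. Then $F$ is a faithful monoidal functor from $\C$ to $R$-$R$ bimodules, and we write $\phi(a)$ for $F(\phi)(a)$. The matrices $G_X(v,v')=\dim e_vF(X)e_{v'}$ form the nimrep, and $\G$ is the graph with adjacency matrix $G_V$.

By \cite[Proposition 5.8]{Sc}, $\M$ has a \emph{module trace}. This is a family of linear maps $\tr_x:\End(x)\to\mathbb{C}$, symmetric and non-degenerate with respect to composition, such that $\tr_{X\ot x}=\tr_x\circ\ptr_X$. The numbers $d_v=\tr(1_{m_v})$ form a positive eigenvector of every $G_X$, with eigenvalue $\dim X$.

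An object $L$ of the centre $\mathcal{Z}(\C)$, with half-braiding $\gamma_{L,X}:L\ot X\to X\ot L$, gives a module endofunctor $L\ot-$ of $\M$. The half-braidings $c_{\lambda,X}$ and $c_{X,\lambda}^{-1}$ give the $\alpha$-induced functors $\alpha^+_\lambda$ and $\alpha^-_\lambda$. Write $\Nat_\C$ for transformations of module functors. The matrix
\[ Z_{\lambda,\mu}=\dim\Nat_\C(\alpha_\lambda^+,\alpha_\mu^-) \]
commutes with the modular matrices $\mathsf{S}$ and $\mathsf{T}$, and $Z_{0,0}=1$ \cite{BEK,FRS,Os}.

Since $\C$ is modular, the simple objects of $\mathcal{Z}(\C)$ are \cite{Mu}
\[ L_{\lambda\mu}=\lambda\ot\bar\mu,\qquad \gamma_{L,X}=(c_{\lambda,X}\ot1)(1\ot c_{X,\bar\mu}^{-1}). \]
For $L=L_{\lambda\mu}$, equation (\ref{e:loops}) gives
\begin{equation}\label{e:loops2}
\ptr_X(\gamma_{L,X}\,c_{X,L})=\chi_\lambda(X),\qquad \ptr_X(\gamma_{L,X}\,c_{L,X}^{-1})=\chi_\mu(X).
\end{equation}
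For an invertible object $K$ put $\Xi^K_{\lambda\mu}=\Nat_\C(L_{\lambda\mu}\ot-,\alpha_K^+)$. By duality this space has dimension $Z_{K^{-1}\lambda,\mu}$. The next lemma is known in various forms; compare \cite{Ha,Sh}.

\begin{Lem}\label{l:centre}
For every $X\in\C$, composition gives an isomorphism
\[ \bigoplus_{\lambda,\mu}\Hom_\C(X,L_{\lambda\mu})\ot\Xi^K_{\lambda\mu}\longrightarrow\Nat(X\ot-,K\ot-). \]
\end{Lem}

\begin{pf}
The module endofunctors of $\M$ form the centre of the $\C$-bimodule category $\End(\M)$. For a semisimple $\C$-bimodule category, the forgetful functor from the centre has the left adjoint $I(T)=\bigoplus_YY\ot T\ot Y^\ast$, with $Y$ running over the simple objects of $\C$. The unit is the inclusion of the summand $Y=\mathbf{1}$; see \cite{GNN,Sh}. The bimodule functor $\C\to\End(\M)$ commutes with $I$ and with this unit. So restriction along $X\to I(X)$ is an isomorphism
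\[ \Nat_\C(I(X)\ot-,\alpha^+_K)\to\Nat(X\ot-,K\ot-). \]
Decompose $I(X)$ in $\mathcal{Z}(\C)$, and use $\Hom_{\mathcal{Z}(\C)}(I(X),L)=\Hom_\C(X,L)$.
\end{pf}

\section{Hilbert series of the almost Calabi-Yau algebras}\label{s:hilb}

\begin{Def}
Let $A=F(S)$, graded by $A_p=F(S_p)$. In the $SU(N)$ case we call $A$ the almost Calabi-Yau algebra of $\M$.
\end{Def}

The algebra $A$ is generated by $A_0=R$ and the space $A_1$ spanned by the edges of $\G$. In the $SU(N)$ case it is the quotient of the path algebra $\bigoplus_nF(V^{\ot n})$ by the ideal generated by $F(\Lambda^2)$. For $N=3$ and the module category of a cell system $W$, it is the algebra $A(\G,W)$ of \cite[Section 3.1]{EP1}.

The next result says that $A$ is almost Koszul in the sense of \cite{BBK}. It is known for $N=2,3$ \cite{BBK,Co,EP1}, and the argument is the usual one. Etingof \cite{Et} proved an analogue in the symmetric Verlinde category.

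\begin{Prop}\label{p:hilb}
In the $SU(N)$ case, consider the Koszul complex
\[ 0\to S\ot\Lambda^N\to\cdots\to S\ot\Lambda^1\to S\to0, \]
whose differential multiplies the first factor of $\Lambda^i$ into $S$. Its homology is $\mathbf{1}$ at the right end and $S_k\ot\Lambda^N\cong J$ at the left end, and is zero elsewhere. Hence, with $P=G_J$, the matrix Hilbert series of $A$ is
\[ H_A(t)=\frac{1+(-1)^NPt^h}{\sum_{i=0}^N(-t)^iG_{\Lambda^i}}. \]
\end{Prop}

\begin{pf}
In total degree $0<n<h$, the differential from the image of $E_i$ to the image of $E_{i-1}$ is $E_{i-1}$. By Lemma \ref{l:koszul} the non-zero scalar $[n]$ is null-homotopic, so the complex is exact in these degrees. The only remaining terms are $\mathbf{1}$ in degree $0$ and $S_k\ot\Lambda^N$ in degree $h$. Apply $F$ and take the Euler characteristic.
\end{pf}

\section{The Nakayama automorphism}\label{s:nak}

A linear form $f$ on $A$ is a Frobenius form if the pairing $f(ab)$ is non-degenerate. Its Nakayama automorphism is defined by $f(ab)=f(b\beta(a))$. We write ${}_1A_\sigma$ for $A$ with the right action twisted by an automorphism $\sigma$, so that $A^\ast\cong{}_1A_\beta$.

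\subsection{Rotation of paths}

Let $K$ be invertible. Then $K\ot-$ permutes the simple objects of $\M$, so there is an isomorphism $u:m\to K\ot m$, which we regard as an element of $F(K)$. Left and right multiplication by $u$ are bijective. Hence there is a bijection $a\mapsto a^u$ of $F(X)$ defined by
\begin{equation}\label{e:au}
a\cdot u=c_{K,X}(u\cdot a^u).
\end{equation}
It is natural in $X$. The hexagon identities give $(a\cdot b)^u=a^u\cdot b^u$ and $a^{u\cdot u'}=(a^u)^{u'}$. For $K=\mathbf{1}$ and $u\in R^\times$ we have $a^u=u^{-1}au$.

Let $L\in\mathcal{Z}(\C)$ and $\xi\in\Nat_\C(L\ot-,\alpha_K^+)$. For $\phi:X\to L$ and $y\in F(X)$ put
\[ \langle\phi,y\rangle_\xi=\tr_m\big(u^{-1}\circ\xi_m\circ(\phi\ot1_m)\circ y\big). \]
The following lemma is used in each of the main theorems.

\begin{Lem}\label{l:rot}
Let $\phi:X\ot Y\to L$, and define $\phi':Y\ot X\to L$ by
\[ \phi'=\ptr_X\big(\gamma_{L,X}(\phi\ot1_X)\big). \]
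Then $\langle\phi,a\cdot b\rangle_\xi=\langle\phi',b\cdot a^u\rangle_\xi$ for all $a\in F(X)$ and $b\in F(Y)$. If $\gamma_{L,X}=c_{L,X}$ and $X$ is simple, then $\phi'=\theta_X\,\phi\,c_{Y,X}$.
\end{Lem}

\begin{pf}
Equation (\ref{e:au}) is equivalent to
\[ a\circ u^{-1}=(1_X\ot u^{-1})(c_{K,X}\ot1)(1_K\ot a^u). \]
Using the naturality of $\xi$, and then its compatibility with the module structures, we get
\begin{align*}
a\circ u^{-1}\circ\xi_m&=(1_X\ot u^{-1})(c_{K,X}\ot1)\,\xi_{X\ot m}\,(1_L\ot a^u)\\
&=(1_X\ot u^{-1}\xi_m)(\gamma_{L,X}\ot1)(1_L\ot a^u).
\end{align*}
By symmetry of the trace,
\begin{align*}
\langle\phi,a\cdot b\rangle_\xi&=\tr_{X\ot m}\big(a\,u^{-1}\xi_m(\phi\ot1)(1_X\ot b)\big)\\
&=\tr_{X\ot m}\Big((1_X\ot u^{-1}\xi_m)\big(\gamma_{L,X}(\phi\ot1_X)\ot1_m\big)\big(1_X\ot(b\cdot a^u)\big)\Big).
\end{align*}
Taking the partial trace over $X$ gives the first assertion. The second follows from (\ref{e:loops}) and the identity
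\[ c_{L,X}(\phi\ot1_X)=(1_X\ot\phi)(c_{X,X}\ot1_Y)(1_X\ot c_{Y,X}). \]
\end{pf}

\subsection{Determining the Nakayama automorphism}

\begin{Thm}\label{t:nak}
Let $\mathfrak{g}$, $k$, $\omega$ and $\M$ be arbitrary. The algebra $A$ is self-injective if and only if $J=S_\ell$ is invertible. In that case choose an isomorphism $u:m\to J\ot m$, and put $f(a)=\tr_m(u^{-1}\circ a_\ell)$, where $a_\ell$ is the component of $a$ of degree $\ell$. Then $f$ is a Frobenius form, and its Nakayama automorphism is
\[ \beta(a)=\zeta^p\,a^u\quad(a\in A_p),\qquad \zeta=q^{(\omega,\ell\omega+2\rho)}. \]
If $J$ has order $e$, then $\beta^{2e}$ is inner.
\end{Thm}

\begin{pf}
Suppose that $A$ is self-injective. The socle of $e_vA$ is then one-dimensional, and it contains $e_vF(J)$. So the row sums of $G_J$ are at most $1$. Thus $\dim J\leq1$, and $J$ is invertible.

Suppose conversely that $J$ is invertible. The product $\psi_{p,\ell-p}$ corresponds to a non-zero morphism $S_p\to J\ot S_{\ell-p}^\ast$ between simple objects, which must be an isomorphism. Since $F$ preserves duals, multiplication identifies $A_p$ with $\Hom_R(A_{\ell-p},A_\ell)$. So for $0\neq a\in A_p$ there is $b\in A_{\ell-p}$ with $ab\neq0$. As the trace is non-degenerate, $f(abr)\neq0$ for some $r\in R$. Hence $f$ is a Frobenius form, and $A$ is self-injective.

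Apply Lemma \ref{l:rot} with $L=K=J$, $\xi=\mathrm{id}$ and $\phi=\psi_{p,\ell-p}$. By (\ref{e:comm}),
\[ \phi'=q^{p^2(\omega,\omega)+2p(\omega,\rho)}\,q^{p(\ell-p)(\omega,\omega)}\,\psi_{\ell-p,p}=\zeta^p\,\psi_{\ell-p,p}. \]
Therefore $f(ab)=\zeta^pf(b\,a^u)$ for $a\in A_p$, which is the formula for $\beta$.

Finally, $S_{\ell-1}\cong V^\ast\ot J$, so the double braiding of $J$ with $V^\ast$ is the scalar $\theta_{S_{\ell-1}}/\theta_V\theta_J$. The double braiding with $V$ is its inverse:
\begin{equation}\label{e:mon}
c_{V,J}\,c_{J,V}=\theta_V\theta_J/\theta_{S_{\ell-1}}=\zeta^2.
\end{equation}
As $J^e\cong\mathbf{1}$, we get $\zeta^{2e}=1$. Also the $e$-th power of $a\mapsto a^u$ is conjugation by an element of $R^\times$. So $\beta^{2e}$ is inner.
\end{pf}

From now on we are in the $SU(N)$ case, where
\[ \zeta=e^{\pi i(N-1)/N},\qquad \zeta^N=(-1)^{N-1},\qquad B(J\mu)=\zeta^2B(\mu). \]
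Since $\zeta^{-1}q^{-k/N}=-q$, the image of an edge $a$ is determined by the equation
\[ a\cdot u=-q\,g_1\cdots g_k\big(u\cdot\beta(a)\big) \]
in the path algebra.

For $s\in\mathbb{Z}$ let $u_s\in F(J^s)$ be the $s$-th power of $u$, where $u_{-1}$ is chosen so that $u\cdot u_{-1}=1$ under $J\ot J^{-1}\cong\mathbf{1}$. Then
\begin{equation}\label{e:power}
\beta^s(a)=\zeta^{sp}a^{u_s},\qquad a\in A_p.
\end{equation}

\subsection{The order of the Nakayama automorphism}

\begin{Thm}\label{t:order}
Let $s_0$ be the least positive integer with $Z_{J^{s_0},J^{-s_0}}\neq0$. The order $o$ of $\beta$ modulo inner automorphisms is $s_0$ for odd $N$, and $2s_0$ for even $N$. It divides $N$. In particular, $A$ is symmetric if and only if $N$ is odd and $Z_{J,J^{-1}}\neq0$.
\end{Thm}

\begin{pf}
A graded automorphism which is inner is conjugation by an element of $R^\times$, as one sees by comparing terms of lowest degree. Every isomorphism $m\to J^r\ot m$ has the form $u_r\cdot y$ with $y\in R^\times$. So by (\ref{e:power}), $\beta^r$ is inner if and only if some such isomorphism $u'$ satisfies $\zeta^{rp}a^{u'}=a$ for $a\in A_p$, $p=0,1$.

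The condition for $p=0$ says that $u'$ extends to a natural isomorphism $\mathrm{id}\to J^r\ot-$. The condition for $p=1$ then says that, for $n=1$,
\begin{equation}\label{e:inner}
1_{V^{\ot n}}\ot u'_x=\zeta^{-rn}(c_{J^r,V^{\ot n}}\ot1)\,u'_{V^{\ot n}\ot x}\qquad(x\in\M).
\end{equation}
If this holds for $n=1$, it holds for all $n$ by iteration. Restricting it to the summand $\mathbf{1}$ of $V^{\ot N}$ gives $\zeta^{rN}=1$. So $o$ is even if $N$ is even. If $N$ is odd, then $\zeta^N=1$ and $J^N\cong\mathbf{1}$, so $\beta^N$ is inner and $o$ is odd.

Now take $r=2s$ and $L=L_{J^s,J^{-s}}$, whose underlying object is $J^{2s}$. By (\ref{e:mon}), $\gamma_{L,V}=\zeta^{-2s}c_{J^{2s},V}$. Every simple object is a summand of a power of $V$. Hence (\ref{e:inner}) says exactly that $u'$ is an isomorphism of module functors $\mathrm{id}\to L\ot-$. Both module functors are invertible, hence simple. So $\beta^{2s}$ is inner if and only if $Z_{J^s,J^{-s}}\neq0$. Thus $\beta^2$ has outer order $s_0$, which gives the formula for $o$.

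It remains to prove that $\beta^N$ is inner for even $N$, that is, $Z_{K,K}\neq0$ for $K=J^{N/2}$. View $\lambda$ as a partition with $|\lambda|$ boxes. Then
\[ N(\lambda,\lambda+2\rho)=N\sum_j\lambda_j(\lambda_j+N+1-2j)-|\lambda|^2\equiv|\lambda|\pmod 2. \]
If $Z_{\lambda,\mu}\neq0$ then $\theta_\lambda=\theta_\mu$, and so $|\lambda|\equiv|\mu|\pmod2$. Since $B(K)=-B(0)$ by (\ref{e:JB}), we have $\mathsf{S}_{K,\lambda}=(-1)^{|\lambda|}\mathsf{S}_{0,\lambda}$. The equation $Z=\mathsf{S}Z\mathsf{S}^\ast$ now gives $Z_{K,K}=Z_{0,0}=1$.
\end{pf}

\section{A finite resolution of $A$ as an $A$-$A$ bimodule}\label{s:res}

Let $W_i=F(\Lambda^i)$, placed in degree $i$, and put $\mathsf{P}_i=A\ot_RW_i\ot_RA$. Elements of $W_i$ are linear combinations of paths $w_1\cdots w_i$. Define $\mathsf{d}_i:\mathsf{P}_i\to\mathsf{P}_{i-1}$ by
\[ x\ot w_1\cdots w_i\ot y\mapsto xw_1\ot w_2\cdots w_i\ot y+(-1)^i\,x\ot w_1\cdots w_{i-1}\ot w_iy. \]
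This is the usual two-sided Koszul complex, augmented by the multiplication $\mathsf{P}_0\to A$. We write $T[n]$ for $T$ with its degrees raised by $n$.

Let $\{x_j\}$ be a homogeneous basis of $A$, and let $\{x_j^\ast\}$ satisfy $f(x_ix_j^\ast)=\delta_{ij}$. As in \cite{BBK,EP1}, the last syzygy will be generated by $\mathsf{w}=\sum_jx_j\ot x_j^\ast$.

\begin{Thm}\label{t:res}
For all $N$, $k$ and $\M$ we have $\mathsf{P}_N\cong(A\ot_RA)[N]$, and the sequence
\begin{equation}\label{e:res}
0\to{}_1A_{\beta^{-1}}[h]\to\mathsf{P}_N\to\cdots\to\mathsf{P}_1\to\mathsf{P}_0\to A\to0
\end{equation}
is exact, where the first map is $x\mapsto x\mathsf{w}$. The minimal bimodule resolution of $A$ has terms
\begin{equation}\label{e:blocks}
\mathsf{P}_{(N+1)l+i}=\mathsf{P}_i\ot_A{}_1A_{\beta^{-l}}[lh],\qquad l\geq0,\quad0\leq i\leq N.
\end{equation}
If $k\geq2$, the least $j>0$ with $\Omega^j(A)\cong A$ as bimodules is $(N+1)o$, where $o$ is given by Theorem \ref{t:order}.
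\end{Thm}

\begin{pf}
The augmented complex $\mathsf{P}_\bullet\to A$ consists of projective right modules. The functor $-\ot_AR$ turns it into the image under $F$ of the complex of Proposition \ref{p:hilb}, augmented by $R$. Suppose that $\mathsf{P}_\bullet\to A\to0$ is exact to the right of a position $i<N$. Then it splits there as a complex of right modules, so its homology at $i$ commutes with $-\ot_AR$. This homology vanishes by Nakayama's lemma. By induction the complex is exact except at $\mathsf{P}_N$.

We next put $\mathsf{d}_N$ in a symmetric form. Let $Y=\Lambda^{N-1}$, and fix an isomorphism $\iota:\mathbf{1}\to\Lambda^N\subset V^{\ot N}$. As a non-zero map into $V\ot Y$, it is the coevaluation of a duality, with evaluation $\ev:Y\ot V\to\mathbf{1}$. The ribbon structure gives the opposite duality
\[ \iota'=\theta_V\,c_{V,Y}\,\iota,\qquad \ev'=\theta_V\,\ev\,c_{V,Y}. \]
Now $\theta_V=q^{N-1/N}$, and $c_{V,Y}$ acts on $\Lambda^N$ by $(-q^{-1-1/N})^{N-1}$. Hence $\iota'=(-1)^{N-1}\iota$ as maps into $V^{\ot N}$.

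For an edge $a$ from $v$ to $v'$, define $a^\vee\in e_{v'}W_{N-1}e_v$ by $\ev(a^\vee\cdot b)=\delta_{ab}e_{v'}$ for all edges $b$. Then $\iota(1)=\sum_aa\cdot a^\vee$. Lemma \ref{l:rot} with $K=L=\mathbf{1}$ gives $\tr\,\ev'(b\cdot a^\vee)=\tr\,\ev(a^\vee\cdot b)$, that is,
\[ \ev'(b\cdot a^\vee)=\delta_{ab}(d_{v'}/d_v)e_v. \]
Thus $\iota'(1)=\sum_{a:v\to v'}(d_v/d_{v'})\,a^\vee\cdot a$. It follows that the $R$-central generator $\Phi=\iota(\sum_vd_ve_v)$ of $W_N$ satisfies
\[ \Phi=\sum_{a:v\to v'}d_v\,a\cdot a^\vee=(-1)^{N-1}\sum_{a:v\to v'}d_v\,a^\vee\cdot a. \]
Use $\Phi$ to identify $\mathsf{P}_N$ with $(A\ot_RA)[N]$. Then
\[ \mathsf{d}_N(x\ot y)=\sum_{a:v\to v'}d_v\,(xa\ot a^\vee\ot y-x\ot a^\vee\ot ay). \]

Regard $A\ot_RA$ as the subspace $\bigoplus_vAe_v\ot e_vA$ of $A\ot_{\mathbb{C}}A$. The $a^\vee$ form a basis of $W_{N-1}$, and $A$ is generated by $R$ and the edges. So $\ker\mathsf{d}_N$ consists of the tensors $\sum x\ot y\in A\ot_\mathbb{C}A$ such that
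\[ \sum xa\ot y=\sum x\ot ay\qquad\text{for all }a\in A. \]
Send $x\ot y$ to the linear map $z\mapsto xf(zy)$. This identifies $A\ot_\mathbb{C}A$ with $\End_\mathbb{C}(A)$, and $\ker\mathsf{d}_N$ with the endomorphisms of $A$ as a right module. The element $\mathsf{w}$ corresponds to the identity, so $x\mapsto x\mathsf{w}$ is a bijection from $A$ onto $\ker\mathsf{d}_N$. The element $\mathsf{w}b$ corresponds to
\[ z\mapsto\sum_jx_jf(zx_j^\ast b)=\sum_jx_jf(\beta^{-1}(b)zx_j^\ast)=\beta^{-1}(b)z. \]
Hence $\mathsf{w}b=\beta^{-1}(b)\mathsf{w}$. Since $\mathsf{w}$ has degree $k+N=h$ in $\mathsf{P}_N$, this proves (\ref{e:res}). Splicing twisted copies of (\ref{e:res}) gives (\ref{e:blocks}). The resolution is minimal because all its maps land in the radical.

Finally let $k\geq2$. We have $\Omega^{(N+1)l}(A)\cong{}_1A_{\beta^{-l}}$, which is isomorphic to $A$ if and only if $o$ divides $l$. Suppose that $\Omega^{(N+1)l+i}(A)\cong A$ with $1\leq i\leq N$. Then the left module $\Omega^i(A)\ot_AR$ is semisimple. This module is the image of $A\ot_RW_i\to A\ot_RW_{i-1}$, and it is generated in degree $i$. By Proposition \ref{p:hilb}, its part of degree $i+1<h$ is $F$ applied to $(V\ot\Lambda^i)/\Lambda^{i+1}$. This is non-zero by the Pieri rule, as $k\geq2$. So the module is not semisimple, a contradiction.
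\end{pf}

\section{Hochschild and cyclic homology of $A$}\label{s:hh}

We first define the numbers which appear in the answer. For $l\in\mathbb{Z}$ and $0<n<h$, let $\mathcal{Y}_{l,n}$ be the collection of sets $Y$ of $N-1$ complex numbers such that
\[ y^h=(-1)^n\ \text{ and }\ y\neq q^{\pm n}\quad(y\in Y),\qquad\prod_{y\in Y}y=(-1)^{l(N-1)}. \]
Such a set determines two weights $\lambda_Y,\mu_Y\in P_+^k$ by
\[ B(\lambda_Y)=\zeta^{l}q^{-n/N}\big(Y\cup\{q^n\}\big),\qquad B(\mu_Y)=\zeta^{-l}q^{n/N}\big(Y\cup\{q^{-n}\}\big). \]
Let $r(Y)$ be the number of $y\in Y$ with $|\arg y|<\pi n/h$. Put
\[ Q_l(x,t)=\sum_{n=1}^{h-1}\sum_{Y\in\mathcal{Y}_{l,n}}Z_{\lambda_Y,\mu_Y}\,x^{r(Y)}t^n,\qquad
\nu_l=\sum_{\mu:\ \zeta^l\text{ is a hole of }\mu}Z_{J^{-l}\mu,\mu}, \]
and
\[ \Gamma_s(x,t)=\sum_{l\geq0}x^{(N+1)l}t^{hl}\Big(Q_{l-s}(x,t)+\nu_{l+1-s}\,x^Nt^h\Big). \]
A subscript $D$ denotes the part of internal degree $D$.

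\begin{Thm}\label{t:hh}
For all $N$, $k$, $\M$ and $s\in\mathbb{Z}$,
\begin{equation}\label{e:hh}
\sum_{j,D}\dim HH_j(A,{}_1A_{\beta^s})_D\;x^jt^D=\sum_\mu Z_{J^{-s}\mu,\mu}+(1+x)\,\Gamma_s(x,t).
\end{equation}
The case $s=0$ gives $HH_\bullet(A)$. The case $s=1$ gives $HH^\bullet(A)$, since $HH^j(A)_D$ is dual to $HH_j(A,{}_1A_\beta)_{k-D}$. The part $\overline{HC}_\bullet(A)$ of cyclic homology of positive internal degree has the series $\Gamma_0(x,t)$.
\end{Thm}

For a graded automorphism $\sigma$, put $C_i(\sigma)=\mathsf{P}_i\ot_{A^e}{}_1A_\sigma$ for $0\leq i\leq N$. By (\ref{e:blocks}), the complex which computes (\ref{e:hh}) consists of the blocks $C_\bullet(\beta^{s-l})[lh]$, $l\geq0$, joined by maps induced by $\mathsf{w}$. The block $C_\bullet(\sigma)$ lies in degrees $0\leq n\leq h$. Only $C_0$ occurs in degree $0$, and only $C_N$ in degree $h$. Hence a joining map can be non-zero only from degree $0$ of one block to degree $h$ of the previous block. We treat the degrees $0<n<h$ and the joining maps separately.

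\subsection{The degrees $0<n<h$}

Fix $l\in\mathbb{Z}$ and $0<n<h$. In this subsection $\sigma=\beta^{-l}$, $K=J^{-l}$, $z=\zeta^l$, and $u$ stands for $u_{-l}$. By (\ref{e:power}), $\sigma(r)=r^u$ for $r\in R$, and $\sigma^{-1}(w)^u=zw$ for $w\in A_1$.

Identify ${}_1A_\sigma$ with ${}_{\sigma^{-1}}A_1$. Then $C_i(\sigma)$ is the quotient of $A\ot_RW_i$ by the relations $r\cdot y=y\cdot r^u$, $r\in R$, and the differential is
\[ y\ot w_1\cdots w_i\mapsto yw_1\ot w_2\cdots w_i+(-1)^i\sigma^{-1}(w_i)y\ot w_1\cdots w_{i-1}. \]
Every linear form on $F(X)$ is $y\mapsto\tr_m(u^{-1}\eta y)$ for a unique $\eta:X\ot m\to K\ot m$. It respects these relations if and only if $\eta$ commutes with $R$, that is, extends to a natural transformation. By Lemma \ref{l:centre}, the dual of $C_i(\sigma)_n$ is therefore
\[ \bigoplus_{\lambda,\mu}\Hom(S_{n-i}\ot\Lambda^i,L_{\lambda\mu})\ot\Xi^K_{\lambda\mu}, \]
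under the pairing $\langle\ ,\ \rangle_\xi$.

Fix $L=L_{\lambda\mu}$, and let $M=\Hom(V^{\ot n},L)$, a right $H_n$-module. Let $\phi\mapsto\phi\pi=\phi'$ be the operator of Lemma \ref{l:rot} for $X=V$ and $Y=V^{\ot(n-1)}$. From its definition, $g_{j+1}\pi=\pi g_j$ for $1\leq j\leq n-2$. Put $M^i=ME_i$. By Lemma \ref{l:rot}, the dual of $C_\bullet(\sigma)_n$ is the sum over $\lambda,\mu$ of $\dim\Xi^K_{\lambda\mu}=Z_{J^l\lambda,\mu}$ copies of the complex $M^\bullet$ with differential $\delta=\delta'+z\delta''$, where
\[ \delta'\phi=\phi E_i,\qquad\delta''\phi=(-1)^i\phi\pi E_i\qquad(\phi\in M^{i-1}). \]
Define $\partial:M^i\to M^{i-1}$ by $\partial\phi=[i][n-i+1]\,\phi E_{i-1}$.

\begin{Lem}\label{l:homotopy}
On $M^\bullet$ we have $\delta'\partial+\partial\delta'=[n]$ and $\delta\partial+\partial\delta=[n]-z\kappa$, where
\[ \kappa=\frac{q^{n/N}\chi_\lambda(V)-q^{-n/N}\chi_\mu(V)}{q-q^{-1}}. \]
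\end{Lem}

\begin{pf}
The first identity is Lemma \ref{l:koszul}. For the second we must show that $\delta''\partial+\partial\delta''=-\kappa$.

Fix $\phi\in M$, and for $y\in H_{n+1}$ put $\Theta(y)=\ptr_V(\gamma_{L,V}(\phi\ot1_V)y)$. We have
\[ c_{V,V^{\ot n}}=q^{-n/N}g_n\cdots g_1,\qquad c_{V^{\ot n},V}^{-1}=q^{n/N}g_n^{-1}\cdots g_1^{-1}. \]
Naturality of the braiding and (\ref{e:loops2}) give
\[ \Theta(g_n\cdots g_1)=q^{n/N}\chi_\lambda(V)\phi,\qquad\Theta(g_n^{-1}\cdots g_1^{-1})=q^{-n/N}\chi_\mu(V)\phi. \]
Changing one crossing at a time,
\[ g_n\cdots g_1-g_n^{-1}\cdots g_1^{-1}=(q-q^{-1})\sum_{j=1}^n(g_{j-1}\cdots g_1)(g_n^{-1}\cdots g_{j+1}^{-1}). \]
In each term the first bracket acts on the first $n$ strands, so it is absorbed into $\phi$. The second acts on the last $n$ strands, so it passes out of the partial trace. Therefore
\begin{equation}\label{e:skein}
\sum_{j=1}^n\phi\,g_{j-1}\cdots g_1\,\pi\,g_{n-1}^{-1}\cdots g_j^{-1}=\kappa\phi.
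\end{equation}

Now let $\phi\in M^i$ and $p=n-i$. Put
\[ U=\phi\,g_p\cdots g_1\,\pi E_i\quad(i\geq1),\qquad U'=\phi\,\pi\,g_{n-1}^{-1}\cdots g_p^{-1}E_i\quad(p\geq1). \]
Terms below with coefficient $[0]$ are omitted. Multiply (\ref{e:skein}) on the right by $E_i$. The term with $j\leq p$ becomes $q^{2j-1-p}U'$, and the term with $j>p$ becomes $(-1)^{i-1}q^{n+p+1-2j}U$. Hence
\begin{equation}\label{e:kappa}
\kappa\phi=[p]U'-(-1)^i[i]U.
\end{equation}

For $i\geq1$ we have $\phi E_{i-1}=\phi\,\sy_{[1,p+1]}$ and $\sy_{[2,p+1]}\pi E_i=\pi E_i$. So the second expansion in (\ref{e:sym}) gives
\[ \delta''\partial\phi=(-1)^i[i]\big(q^{-1}[p]\,\phi\pi E_i+U\big). \]
For $p\geq1$ we have $\phi\pi=\phi\pi\,\sy_{[1,p-1]}\an_{[p,n-1]}$, and thus $\phi\pi E_{i+1}=\phi\pi\,\an_{[p,n]}$. So the second expansion in (\ref{e:anti}) gives
\[ \partial\delta''\phi=(-1)^{i+1}[p]\big(q^{-1}[i]\,\phi\pi E_i+(-1)^iU'\big). \]
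The sum of these two expressions is $(-1)^i[i]U-[p]U'$, which equals $-\kappa\phi$ by (\ref{e:kappa}).
\end{pf}

\begin{Prop}\label{p:middle}
The homology of $C_\bullet(\beta^{-l})$ in the degrees $0<n<h$ has the series $(1+x)Q_l(x,t)$.
\end{Prop}

\begin{pf}
By Lemma \ref{l:homotopy}, $M^\bullet$ is exact unless $z\kappa=[n]$. Put $\mathcal{B}=q^{-n/N}B(\mu)$ and $\mathcal{B}'=q^{n/N}B(\lambda)$, so that
\[ (q-q^{-1})\kappa=\sum_{y\in\mathcal{B}'}y-\sum_{y\in\mathcal{B}}y. \]
The dimension of $M^i\cong\Hom(S_{n-i}\ot\Lambda^i\ot\mu,\lambda)$ is the number of ways of passing from $\mathcal{B}$ to $\mathcal{B}'$ by a Pieri move for $S_{n-i}$ followed by one for $\Lambda^i$.

In such a passage each bead travels at most as far as the initial position of the next bead. So the beads traverse $n$ distinct arcs between adjacent vertices of the $h$-gon. The arc from $y$ to $q^2y$ has midpoint $qy=(q^2y-y)/(q-q^{-1})$. Hence $\kappa$ is the sum of the midpoints of the traversed arcs, which are $n$ distinct vertices of a regular $h$-gon on the unit circle.

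The real part of $z\kappa$ is largest exactly when these are $n$ vertices nearest to $z^{-1}$. Such vertices are consecutive, and their sum is $[n]$ times the centre of the arc which they span. Thus $z\kappa=[n]$ holds if and only if the traversed arcs make up the single arc $I$ from $z^{-1}q^{-n}$ through $z^{-1}$ to $z^{-1}q^n$. In that case
\begin{equation}\label{e:arc}
\mathcal{B}=z^{-1}\big(Y\cup\{q^{-n}\}\big),\qquad\mathcal{B}'=z^{-1}\big(Y\cup\{q^n\}\big)
\end{equation}
for a unique set $Y$ not containing $q^{\pm n}$. As $\mu$ is a weight, $Y\in\mathcal{Y}_{l,n}$. By (\ref{e:JB}), equation (\ref{e:arc}) means that $\mu=\mu_Y$ and $J^l\lambda=\lambda_Y$.

Conversely, suppose that (\ref{e:arc}) holds. Then $z\kappa=[n]$, so every passage traverses exactly $I$. There is a bead at the start of $I$, there are $r=r(Y)$ beads inside it, and its end is a hole. Each of the first $r$ of these $r+1$ beads must reach the initial position of the next, so it must take part in the move for $\Lambda^i$. The last bead travels to the end of $I$, and it may or may not take part in that move. No other bead moves. Hence $M^r$ and $M^{r+1}$ are one-dimensional, and all other $M^i$ vanish.

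The identity $\delta'\partial+\partial\delta'=[n]$ shows that $\partial:M^{r+1}\to M^r$ is bijective. The identity $\delta\partial+\partial\delta=0$ then forces $\delta=0$. So $Y$ contributes $(1+x)x^{r(Y)}t^n$, with multiplicity $Z_{\lambda_Y,\mu_Y}$.
\end{pf}

\subsection{The joining maps}

\begin{Prop}\label{p:join}
The joining map $C_0(\beta^{-l})_0\to C_N(\beta^{1-l})_h$ has kernel and cokernel of dimension $\nu_l$.
\end{Prop}

\begin{pf}
Put $\sigma=\beta^{1-l}$ and $\tau=\beta^{-l}$. The source has as a basis the $e_v$ fixed by $\tau$. Each space $e_{v'}A_k=e_{v'}A_k\beta(e_{v'})$ is one-dimensional. So the target has coordinates $y\mapsto f(e_{v'}y)$, indexed by the vertices $v'$ fixed by $\tau$. The map sends $e_v$ to $\sum_jx_j^\ast e_v\sigma(x_j)$, and so its matrix entries are
\[ \sum_jf\big(e_{v'}x_j^\ast e_v\sigma(x_j)\big)=\sum_jf\big(\beta^{-1}(e_v)\tau(x_j)e_{v'}x_j^\ast\big)=\Tr\big(\tau\mid\beta^{-1}(e_v)Ae_{v'}\big). \]
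Since $\beta$ permutes the fixed vertices, it suffices to find the nullity of the square matrix $\mathsf{N}(v,v')=\Tr(\tau\mid e_vAe_{v'})$.

Now take $K=J^l$ and $u=u_l$, and let $a\mapsto{}^ua$ be the inverse of $a\mapsto a^u$. For fixed vertices $v,v'$, let $G^u_X(v,v')$ be the trace of $a\mapsto{}^ua$ on $e_vF(X)e_{v'}$. By (\ref{e:power}),
\[ \mathsf{N}=\sum_{p=0}^k\zeta^{-lp}G^u_{S_p}. \]

We diagonalise the matrices $G^u_X$ simultaneously. Let $L=L_{\mu\mu}$, let $\phi:\mathbf{1}\to L$ be non-zero, and let $\xi\in\Xi^K_{\mu\mu}$. Put $\eta=\xi\circ\phi:\mathrm{id}\to K\ot-$. Then $\eta_m=u\circ r$, where $r=\sum r_ve_v$ is supported on the fixed vertices. By Lemma \ref{l:centre}, we obtain in this way a basis for the functions on the fixed vertices, with $Z_{J^{-l}\mu,\mu}$ members for each $\mu$. Consider
\[ T=(1_X\ot u^{-1})(c_{K,X}\ot1)\,\eta_{X\ot m}\in\End(X\ot m). \]
Naturality of $\eta$ gives $T\circ a=r\cdot{}^ua$ for $a\in F(X)$. So, for a fixed vertex $v'$, the trace of $T$ on $X\ot m_{v'}$ is $\sum_vd_vr_vG^u_X(v,v')$. On the other hand, since $\xi$ is a module transformation,
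\[ T=(1_X\ot u^{-1}\xi_m)\big(\gamma_{L,X}\,c_{X,L}(1_X\ot\phi)\ot1_m\big). \]
Thus $\ptr_XT=\chi_\mu(X)\,r$ by (\ref{e:loops2}), and the same trace equals $\chi_\mu(X)d_{v'}r_{v'}$. So $(d_vr_v)_v$ is a left eigenvector of $G^u_X$ with eigenvalue $\chi_\mu(X)$.

The product of $1-yt$ over all beads and holes $y$ of $\mu$ is congruent to $1$ modulo $t^h$. Comparing coefficients up to $t^k$ gives
\[ \sum_{p=0}^k\chi_\mu(S_p)\,t^p=\prod_{y\text{ a hole of }\mu}(1-yt). \]
Putting $t=\zeta^{-l}$, we see that the corresponding eigenvalue of $\mathsf{N}$ vanishes exactly when $\zeta^l$ is a hole of $\mu$. Hence the nullity is $\nu_l$.
\end{pf}

\noindent\emph{Proof of Theorem \ref{t:hh}}:
The degree zero part of the first block has dimension $\dim\Nat(\mathrm{id},J^s\ot-)$, which is $\sum_\mu Z_{J^{-s}\mu,\mu}$ by Lemma \ref{l:centre}. By Proposition \ref{p:middle}, the middle degrees of block $l$ contribute $x^{(N+1)l}t^{hl}(1+x)Q_{l-s}$. By Proposition \ref{p:join}, the map from block $l+1$ to block $l$ contributes $\nu_{l+1-s}$ in internal degree $h(l+1)$, in each of the homological degrees $(N+1)l+N$ and $(N+1)(l+1)$. This proves (\ref{e:hh}).

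The dual of $HH^j(A)$ is $HH_j(A,A^\ast)$, and $A^\ast\cong{}_1A_\beta[-k]$. This gives the statement on cohomology. Finally, for a non-negatively graded algebra in characteristic zero, the parts of positive degree fit into exact sequences
\[ 0\to\overline{HC}_{j-1}(A)\to\overline{HH}_j(A)\to\overline{HC}_j(A)\to0, \]
by \cite[Theorem 4.1.13]{Lo}. So the series of $\overline{HC}_\bullet(A)$ is $\Gamma_0$. \hfill$\Box$

\subsection{The $SU(3)$ graphs}

For $N=3$ write weights by their Dynkin labels $(a,b)$, so that $J(a,b)=(k-a-b,a)$. Put $z_\lambda=Z_{\lambda,\bar\lambda}$.

\begin{Cor}\label{c:su3}
For every module category of $SU(3)_k$,
\begin{align*}
Q_l&=\sum_{b>a}z_{J^{-l}(a,b)}\,t^{b-a}+x^2\sum_{2a+b<k}z_{J^{-l}(a,b)}\,t^{2a+b+3},\\
\nu_l&=\sum_{a\equiv b\ (\mathrm{mod}\ 3),\ a\neq b}Z_{J^l(a,b),\,J^{-l}(a,b)},
\end{align*}
with $(a,b)$ running over $P_+^k$. In particular $HC_1(A)=0$. For $k\geq2$ the period of $A$ is $4$ if $Z_{(k,0),(0,k)}\neq0$, and $12$ otherwise.
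\end{Cor}

\begin{pf}
The members of $\mathcal{Y}_{l,n}$ are the sets $\{q^c,q^{-c}\}$ with $0<c<h$, $c\equiv n\pmod2$ and $c\neq n$. Hence $\mu_Y=\bar\lambda_Y$. Write $\lambda_Y=J^{-l}(a,b)$. As $\zeta=e^{2\pi i/3}$, we have $B(a,b)=q^{-n/3}\{q^c,q^n,q^{-c}\}$. If $c>n$, then $r(Y)=0$ and $(a+1,b+1)=((c-n)/2,(c+n)/2)$. If $c<n$, then $r(Y)=2$ and $(a+1,b+1)=((n-c)/2,c)$. This gives $Q_l$.

Next, $\zeta^l$ is a hole of $J^{-l}(a,b)$ if and only if $1$ is a hole of $(a,b)$. This happens exactly when $a\equiv b\pmod3$ and $a\neq b$, which gives $\nu_l$. The series $\Gamma_0$ has no term linear in $x$, so $HC_1(A)=0$. The period is given by Theorems \ref{t:order} and \ref{t:res}.
\end{pf}

We have not compared these formulae entry by entry with the tables in \cite{EP2}. We close with two cases mentioned in the Introduction.

For the graph $\mathcal{A}^{(h)}$, the matrix $Z$ is the identity. So $z_{(a,b)}=\delta_{ab}$, and Corollary \ref{c:su3} gives the homology unconditionally for every $h$.

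For $\mathcal{E}_4^{(12)}$, the level is $9$ and $Z$ is the conjugate Moore-Seiberg invariant. Here $z_\lambda=1$ on the $J$-orbits of $(0,0)$, $(2,2)$, $(4,4)$, $(0,3)$ and $(3,0)$, while $z_{(3,3)}=2$ and all other $z_\lambda$ vanish. The non-zero diagonal entries of $Z$ are $1$ on the first three of these orbits and $2$ at $(3,3)$. So $A$ is symmetric of period $4$. Since $Z$ is invariant under $J$ in each index, $Q_l$ and $\nu_l$ do not depend on $l$, and
\[ \sum_{j,D}\dim\overline{HC}_j(A)_D\,x^jt^D=\frac{4t^3+t^6+t^9+x^2(t^3+t^6+4t^9)+6x^3t^{12}}{1-x^4t^{12}}. \]

\end{document}
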